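\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Bc}{\overline{\mathcal B}}
\newcommand{\G}{\mathcal G}
\newcommand{\Hs}{\mathcal H}
\newcommand{\R}{\mathcal R}
\newcommand{\Rc}{\overline{\mathcal R}}
\newcommand{\V}{\mathcal V}
\newcommand{\Rr}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Boutet de Monvel operators on arbitrary Lie manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boutet de Monvel operators of all orders and types form a calculus with parametrices on every Lie manifold with boundary. Ellipticity, including invertibility at infinity, is equivalent to the Fredholm property in dimension two, and in any dimension if the orbits at infinity are locally closed and have amenable holonomy. The proof rests on the fact that the isotropy Lie algebras of a Lie manifold are always solvable. For fibred Lie structures with Hausdorff groupoid the condition on the holonomy is also necessary. It fails for examples in every dimension $n\ge3$.
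\end{abstract}
\maketitle

\section{Introduction}

Lie manifolds describe many singular and non-compact spaces by means of a Lie algebra of vector fields on a compactification. Their pseudodifferential calculus \cite{ALN} comes from the calculus on Lie groupoids \cite{NWX}. Bohlen \cite{B1,B2} extended it to boundary value problems. His main theorems state that the Boutet de Monvel operators of order and type zero form an algebra, and that elliptic elements are invertible modulo compact operators. They require a suitable integrating groupoid: in \cite{B2} it is Hausdorff, amenable, and of the form $F\times F\times H$ over each open face $F$. It is not clear in general which Lie structures have Hausdorff amenable groupoids, see \cite{BS}. Hypotheses of the same kind underlie the Fredholm criteria for operators without boundary conditions of Carvalho, Nistor and Qiao \cite{CNQ} and of Austin and Zhang \cite{AZ}; see also \cite{Co}. A different groupoid approach to Boutet de Monvel's calculus is developed in \cite{DS}.

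We ask whether Bohlen's theorems hold on every Lie manifold with boundary. For the calculus the answer is yes, in all orders and types. It is closed under composition and contains parametrices, and its completion contains inverses (Theorems \ref{comp}, \ref{par} and \ref{fred}). Moreover Fredholm operators are always elliptic.

For the converse the answer is no. We show that the isotropy Lie algebras of any Lie manifold are solvable (Theorem \ref{solv}). Thus an isotropy group can fail to be amenable only through its group of components, the holonomy group of the orbit. We deduce that elliptic operators are Fredholm whenever the orbits are locally closed and have amenable holonomy, whether or not the groupoid is Hausdorff (Theorem \ref{main}). In the setting of \cite{B2} the holonomy is trivial. For fibred structures with Hausdorff groupoid, amenable holonomy is necessary and sufficient (Theorem \ref{sharp}). In dimension two no condition is needed, while in every dimension $n\ge3$ the criterion can fail, even for the Neumann Laplacian (Example \ref{counter}). We do not obtain a necessary and sufficient geometric condition for arbitrary Lie structures.

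Geometry enters the Fredholm theory through Yu's property A. For this step we adapt the limit operator method of \v Spakula and Willett \cite{SW} and of Lindner and Seidel \cite{LS}; see also \cite{HS}. For general metric spaces, ghost operators are a known obstruction to that method \cite{SW}, and related phenomena occur for groupoids \cite{HLS} and warped cones \cite{DN}. In our counterexample the groupoid is Hausdorff and each hyperface at infinity is a single orbit.

\section{Boutet de Monvel's calculus}

Let $N$ be a manifold with boundary, with collar coordinate $t$ and reflection $\tau$ of its double. For $m\in\mathbb Z$ and $d\in\mathbb N_0$ let $\B^{m,d}(N)$ be the space of classical Boutet de Monvel operators
\[
A=\begin{pmatrix}P_++G&K\\T&S\end{pmatrix},\qquad P_+=r^+Pe^+,
\]
of order $m$ and type $d$. The orders of the entries are normalized as in \cite{S}. Thus, with $\Hs^\ell=H^\ell(N)\oplus H^\ell(\partial N)$, the operator $A$ is locally bounded from $\Hs^\ell$ to $\Hs^{\ell-m}$ for integers $\ell\ge\max(m,d)$. Vector bundles are regarded as summands of trivial bundles and omitted from the notation. We write $\sigma$ and $\sigma_\partial$ for the principal interior and boundary symbols, and $d'=\max(d-m,0)$.

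\textbf{The following standard facts will be used} \cite{BM,G,RS,S}.
\begin{itemize}
\item[(B1)] For properly supported operators, $\B^{m_1,d_1}\B^{m_2,d_2}\subset\B^{m_1+m_2,\max(d_1+m_2,d_2)}$, and $\B^{0,0}$ is closed under adjoints. Both symbols respect these operations. The classes are invariant under diffeomorphisms preserving the collar.
\item[(B2)] There is a unique decomposition $A=A_0+\sum_{k<d}C_k\gamma_k$. Here $A_0$ has type $0$, $\gamma_ku=\partial_t^ku|_{\partial N}$, and $C_k$ is a column formed by a potential operator and a pseudodifferential operator on $\partial N$. The kernels of $A_0$ and $C_k$ are smooth off the diagonal, up to the boundary.
\item[(B3)] Symbols can be summed asymptotically. If both principal symbols vanish, the order drops by one. If both are invertible, their inverses are the principal symbols of an operator of order $-m$ and type $d'$.
\item[(B4)] If $P$ has the transmission property, $r^+P\tau^*e^+$ is a singular Green operator of type $0$ and of the same order as $P$.
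\item[(B5)] If $A\in\B^{0,0}$ has compactly supported kernel, its essential norm on $\Hs^0$ equals $\max(\sup\|\sigma(A)\|,\sup\|\sigma_\partial(A)\|)$.
\end{itemize}
These constructions are continuous in the symbol seminorms and preserve smooth dependence on parameters. Bounded sets of classical symbols are relatively compact, by the Arzel\`a--Ascoli theorem.

\section{Lie manifolds with boundary}

\begin{Def}[cf.\ \cite{AIN}]
A \emph{Lie manifold with boundary} $(X,Y,\V)$ of dimension $n\ge2$ is given by:

\emph{i)} a compact connected manifold with corners $X$ and a union $Y$ of disjoint hyperfaces. The remaining hyperfaces are said to lie at infinity. Their complement is $X_0$, and $Y_0=Y\cap X_0$;

\emph{ii)} a Lie algebroid $\A\to X$ whose anchor $\varrho$ is bijective over $X_0$, such that the vector fields in $\V=\Gamma(\A)$ are tangent to the hyperfaces at infinity and $\varrho(\A_y)+T_yY=T_yX$ for $y\in Y$.
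\end{Def}

Put $\A_\partial=\varrho^{-1}(TY)$. The flow of a field $\partial_t\in\V$ transversal to $Y$ preserves $\V$, so it gives a collar on which $\A=\A_\partial\oplus\Rr\partial_t$. Hence the double $M$ of $X$ along $Y$ is a Lie manifold with a reflection $\tau$. We denote its interior by $M_0$ and its algebroid again by $\A$. Fix a $\tau$-invariant metric on $\A$ which is a product on the collar. It makes $M_0$ a complete Riemannian manifold, with volume density $\mu$, whose curvature has bounded derivatives of all orders \cite{ALN2}.

Let $\G\rightrightarrows M$ be the holonomy groupoid of $\A$, which exists for every Lie manifold by Debord's theorem \cite{D}. It is a Lie groupoid integrating $\A$, \emph{not necessarily Hausdorff}. Its fibres $\G_x=s^{-1}(x)$ are connected and Hausdorff, and its restriction to $M_0$ is $M_0\times M_0$. Every integration with connected $s$-fibres maps onto $\G$. This map is an isomorphism if the integration is Hausdorff and restricts to $M_0\times M_0$. As usual, $C_c(\G)$ and $C_c^\infty(\G)$ are spanned by the continuous, respectively smooth, compactly supported functions on Hausdorff open subsets, extended by zero.

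The fibres $\G_x$ carry right invariant metrics. Let $|g|$ be the distance in $\G_{s(g)}$ from $g$ to the unit. Since $M$ is compact, there is $\delta_0>0$ such that the fibrewise exponential map identifies $\{v\in\A:|v|<\delta_0\}$ with $\{|g|<\delta_0\}$. In particular this set is open and Hausdorff, the fibres are complete, and $M_0$ has bounded geometry. Taking products of small balls, we see that the sets $\{|g|\le R\}$ are compact and that $|\cdot|$ is bounded on compact sets.

Let $O$ be the orbit of $x$ and let $H_x$ be its isotropy group, with Lie algebra $\ker\varrho_x$ and identity component $H_x^0$. The range map $r\colon\G_x\to O$ is a principal $H_x$-bundle.

\begin{Def}
The \emph{holonomy group} of $O$ is $H_x/H_x^0$. It is the group of the Galois covering $\G_x/H_x^0\to O$, and hence a quotient of $\pi_1(O)$.
\end{Def}

\begin{Thm}\label{solv}
On every Lie manifold the isotropy Lie algebras $\ker\varrho_x$ are solvable.
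\end{Thm}

We show that a semisimple subalgebra would persist at nearby interior points. The method is the implicit function argument of Nijenhuis and Richardson \cite{NR}; compare the stability theorems of \cite{CF}.

\begin{proof}
Put $\fg=\ker\varrho_x$ and take coordinates in which $x=0\in[0,\infty)^k\times\Rr^{n-k}$. The image of $\varrho_0$ lies in $0\times\Rr^{n-k}$. Choose a complement $T\supset\Rr^k\times0$ of this image, and let $Q=\{p\in T:p_1,\dots,p_k\ge0\}$. Near $0$, the elements of $\A|_Q$ with anchor in $T$ form a Lie algebroid over $Q$. Trivialize it as $Q\times\fg$, with anchor $\varrho_p\colon\fg\to T$ and bracket $c_p$ of constant sections. Then $\varrho_0=0$, $c_0$ is the bracket of $\fg$, and $\varrho_p$ is injective in the interior of $Q$. On $Q$ we have
\begin{equation}\label{jac}
\begin{gathered}
\varrho\,c(a,b)=(\partial_{\varrho a}\varrho)b-(\partial_{\varrho b}\varrho)a,\\
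\sum_{\rm cyc}\big(c(a,c(b,e))+(\partial_{\varrho a}c)(b,e)\big)=0.
\end{gathered}
\end{equation}
Extend $\varrho$ and the skew map $c$ smoothly to a neighborhood of $0$ in $T$. Differentiating the first identity shows that $a\cdot v=-(\partial_v\varrho)_0a$ is a representation of $\fg$ on $T$.

Suppose $\fg$ is not solvable. By Levi's theorem it has a semisimple subalgebra $\iota\colon\fs\hookrightarrow\fg$ with $\fs\ne0$. Let $(C^*(\fs,\cdot),\delta)$ be the Chevalley--Eilenberg complex. For $p\in T$ near $0$ and linear $\phi\colon\fs\to\fg$ define $\Phi(p,\phi)\in C^1(\fs,T)\oplus C^2(\fs,\fg)$ by
\[
\Phi_1(a)=\varrho_p\phi a,\qquad\Phi_2(a,b)=c_p(\phi a,\phi b)-\phi[a,b].
\]
Define a linear map $\beta_{p,\phi}$ from this space to $C^2(\fs,T)\oplus C^3(\fs,\fg)$ by
\begin{align*}
\beta_1(\xi,\eta)(a,b)&=(\partial_{\xi a}\varrho)_p\phi b-(\partial_{\xi b}\varrho)_p\phi a-\xi[a,b]-\varrho_p\eta(a,b),\\
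\beta_2(\xi,\eta)(a,b,e)&=\sum_{\rm cyc}\big(c_p(\phi a,\eta(b,e))+\eta(a,[b,e])+(\partial_{\xi a}c)_p(\phi b,\phi e)\big).
\end{align*}
Substitution of $\Phi$, together with \eqref{jac} and the Jacobi identity of $\fs$, gives
\begin{equation}\label{bianchi}
\beta_{p,\phi}\Phi(p,\phi)=0\qquad(p\in Q).
\end{equation}
At $o=(0,\iota)$ we have $\Phi(o)=0$, and therefore $\beta_o\Phi'(o)=0$. Moreover, at $o$,
\[
\Phi'(o)(v,\psi)=\big(-\delta v,\ (\partial_vc)_0|_{\Lambda^2\fs}+\delta\psi\big),\quad
\beta_1(\xi,\eta)=\delta\xi,\quad\beta_2(0,\eta)=\delta\eta.
\]
Whitehead's lemmas give $H^1(\fs,T)=H^2(\fs,\fg)=0$, and this implies $\ker\beta_o=\im\Phi'(o)$. Indeed, if $\beta_o(\xi,\eta)=0$, then $\xi=-\delta v$ for some $v$. Subtracting $\Phi'(o)(v,0)$ leaves $(0,\eta')$ with $\delta\eta'=0$, so that $\eta'=\delta\psi$.

Let $\Pi$ be a projection onto $\im\Phi'(o)$. Near $o$ the set $Z=\{\Pi\Phi=0\}$ is a manifold with $T_oZ=\ker\Phi'(o)$. The map $\beta_{p,\phi}$ is injective on $\ker\Pi$ at $o$, hence near $o$. By \eqref{bianchi}, $\Phi$ vanishes at all $(p,\phi)\in Z$ near $o$ with $p\in Q$.

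The hyperplanes $\{v_i=0\}$, $i\le k$, are invariant under $\fs$, because the vector fields are tangent to the faces. Since $\fs=[\fs,\fs]$, it acts trivially on the quotient $\Rr^k$ of $T$ by their intersection. By complete reducibility there is an invariant $v\in T$ with $v_1=\dots=v_k=1$. Then $\Phi'(o)(v,0)=(0,\eta)$ with $\delta\eta=0$, so $(v,\psi)\in T_oZ$ for some $\psi$. A curve in $Z$ with this tangent contains points $(p,\phi)$ with $p$ in the interior of $Q$, $\phi\ne0$ and $\varrho_p\phi=0$. This contradicts the injectivity of $\varrho_p$.
\end{proof}

\section{Quantization}

As in \cite{NWX,ALN,B1}, an operator is the sum of a part supported near the diagonal and a residual part. We describe the first part in small charts, where it does not matter whether $\G$ is Hausdorff. An operator has \emph{propagation} at most $\delta$ if its kernel is supported in $\{\dist\le\delta\}$.

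An \emph{adapted chart} is an open embedding $\kappa\colon U\times\Omega\to\G$, with $U\subset M$ open and $\Omega\subset\Rr^n$ an open box centred at $0$, such that $s\kappa(p,z)=p$ and each $\kappa(p,\Omega)$ has diameter less than $\delta_0$. We require one of two alternatives. Either $r\kappa$ takes values in $X\setminus Y$, and we put $\Omega^+=\Omega$. Or $r\kappa(p,z)=(y(p,z'),z_n)$ in the collar, and we put $\Omega^+=\Omega\cap\{z_n\ge0\}$. For $p\in U\cap M_0$ the map $\kappa_p=r\kappa(p,\cdot)$ is a chart of $M_0$.

There is $\delta_1>0$ such that every ball of radius $10\delta_1$ in a fibre, with centre in $r^{-1}(X)$, lies in an adapted chart. For balls centred at units this follows from the compactness of $X$, and for the others by right translation with local bisections.

\begin{Def}
An operator $A\in\B^{m,d}(X_0)$ of propagation less than $\delta_1$ is \emph{short} if, for each adapted chart, $p\mapsto\kappa_p^*A$ extends to a smooth map $U\to\B^{m,d}(\Omega^+)$.
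\end{Def}

Let $j=(1,\nabla)^t$ be the first jet operator, where $\nabla$ is the componentwise differential on $X_0$ and on $Y_0$. It is short, of order $1$ and type $0$. The Sobolev spaces $\Hs^\ell=H^\ell(X_0)\oplus H^\ell(Y_0)$ have the norms $\|j^\ell u\|_{L^2}$.

\begin{Def}
Let $\R^0$ consist of the matrices whose four kernels are restrictions of functions in $C_c^\infty(\G)$. Let $\Rc^0$ be its closure in the operator norms $(\Hs^k)'\to\Hs^k$, $k\ge0$, which are finite on $\R^0$ by Schur's test. Put $\R^d=\R^0j^d$ and $\Rc^d=\Rc^0j^d$. The calculus and its completion are
\[
\B_\V^{m,d}=\{\text{short operators of order $m$ and type $d$}\}+\R^d,\qquad
\Bc_\V^{m,d}=\B_\V^{m,d}+\Rc^d.
\]
\end{Def}

Since the fibres of $\G$ are connected, every arrow lies on a product of flows of sections of $\A$. Thus $\R^0$ is the residual class that is described by flows in \cite{ALN,B1}. Operators in $\Bc_\V^{m,d}$ are bounded $\Hs^\ell\to\Hs^{\ell-m}$ for $\ell\ge\max(m,d)$, since the local bounds for short operators are uniform. The symbols $\sigma(A)$ and $\sigma_\partial(A)$ extend smoothly to $\A^*|_X\setminus0$ and $\A_\partial^*\setminus0$.

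\begin{Lem}\label{short}
\emph{i)} A product of short operators whose propagations have sum less than $\delta_1$ is short. So is the adjoint of a short operator of order and type $0$.

\emph{ii)} Modulo $\R^d$, a short operator of type $d$ equals one of arbitrarily small propagation. If it has order $-\infty$, it lies in $\R^d$.

\emph{iii)} Statement \emph{(B3)} holds in $\B_\V$.

\emph{iv)} There are short operators $L\in\B_\V^{-1,0}$ of arbitrarily small propagation with $Lj=1$.
\end{Lem}

\begin{proof}
\emph{i)} Shortness is a local condition on the kernel. The transition maps between adapted charts are smooth families of collar preserving diffeomorphisms. So near a given pair of points of a fibre we may test the condition in any adapted chart containing both. If their distance exceeds the sum of the propagations, the kernel of the product vanishes nearby. Otherwise we use a chart containing the ball of radius $10\delta_1$ about one of them. The composition then takes place inside this chart, and (B1) with parameters applies. Adjoints are treated in the same way.

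\emph{ii)} By uniqueness, the terms $A_0$ and $C_k$ of (B2) are globally defined and smooth in adapted charts. Multiply their kernels by a cutoff function of $\dist^2$ which equals $1$ near $0$. The discarded kernels are smooth and compactly supported on the parts of $\{|g|<\delta_0\}$ over $X\times X$, $X\times Y$, $Y\times X$ and $Y\times Y$. Hence they extend to elements of $C_c^\infty(\G)$. In order $-\infty$ this applies to the whole kernels. Finally, $\gamma_ku=-\int_0^\infty\partial_t(\chi(t)\partial_t^ku)\,dt$ for a collar cutoff $\chi$, so the discarded terms belong to $\R^d$.

\emph{iii)} Pull back the kernel of $P$ by the exponential map of $\A$. Pull back the other kernels by that of $\A_\partial$, keeping the normal variables as parameters. The fibrewise Fourier transform gives symbols on $\A^*$ and $\A_\partial^*$, smooth over the compact bases. Conversely, the inverse transform followed by a cutoff near the diagonal gives short operators, because exponential coordinates depend smoothly on their centre in adapted charts. These maps are mutually inverse up to order $-\infty$. Now use (B3) with parameters and finite partitions of unity on $X$ and $Y$.

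\emph{iv)} Let $Q$ be a parametrix of small propagation for $\nabla^*\nabla$ in the calculus of \cite{ALN} on $M$, so that $Q\nabla^*\nabla=1-R$ with $R$ smoothing. As a parametrix of a differential operator, $Q$ has the transmission property. The even extension $(1+\tau^*)e^+u$ of $u\in H^1(X_0)$ lies in $H^1(M_0)$ and has differential $(1+\tau^*)e^+\nabla u$. Therefore
\[
u=r^+R(1+\tau^*)e^+u+r^+Q\nabla^*(1+\tau^*)e^+\nabla u.
\]
In adapted charts meeting the boundary, $\tau$ is $z_n\mapsto-z_n$. By (B4) the right side is $Lju$, with $L$ short of order $-1$ and type $0$. On $Y$ use the same formula without reflection.
\end{proof}

\section{Compositions and Parametrices}

In this section $(X,Y,\V)$ is an arbitrary Lie manifold with boundary.

\begin{Thm}\label{comp}
We have
\[
\B_\V^{m_1,d_1}\B_\V^{m_2,d_2}\subset\B_\V^{m_1+m_2,\max(d_1+m_2,d_2)},
\]
and a product is residual if one factor is. The class $\B_\V^{0,0}$ is closed under adjoints. The same statements hold for $\Bc_\V$.
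\end{Thm}

\begin{proof}
The class $\R^0$ is closed under adjoints, and $j\R^0\subset\R^0$. The kernels of a product of two of its elements are sums of integrals $\int k(gh^{-1})k'(h)\,dh$ over $\G_{s(g)}\cap r^{-1}(X)$ or over its boundary. By partitions of unity we may assume that $k'$ is supported in an adapted chart, and that $\supp k\cdot\supp k'$ lies in a Hausdorff open set $W$ for which $W(\supp k')^{-1}$ lies in the Hausdorff domain of $k$; cf.\ \cite{KS}. In the chart, the domain of integration is the fixed set $\Omega^+$ or $\{z_n=0\}$. So the integral lies in $C_c^\infty(W)$, and $\R^0\R^0\subset\R^0$.

Let $A$ be short, of order $m$ and type $d$, and let $R\in\R^0$. By Lemma \ref{short} \emph{ii)} and the previous paragraph, in studying $AR$ and $RA$ we may assume that the propagation of $A$ is as small as we wish. Split the kernels of $R$ into pieces $k$ supported in adapted charts. The kernels of $AR$ are then sums of the functions $(\kappa_p^*A)(k\circ\kappa(p,\cdot))$, which are smooth and compactly supported in $U\times\Omega^+$. Hence $AR\in\R^0$. With $e=\max(m,d)$, the operator $AL^e$ is short, of order and type $0$, and
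\begin{equation}\label{right}
RA=\big((AL^e)^*R^*\big)^*j^e\in\R^e.
\end{equation}
Applying this to $j^{d_1}A$ gives $\R^{d_1}A\subset\R^{\max(d_1+m,d)}$. Products of short operators are covered by Lemma \ref{short} \emph{i)} and \emph{ii)}. This proves the assertions for $\B_\V$.

Taking adjoints, and left multiplication by an element of the calculus, are continuous for the norms defining $\Rc^0$. So is the product on $\R^0$. The assertions for $\Bc_\V$ follow by continuity and \eqref{right}.
\end{proof}

Call $A$ \emph{$\V$-elliptic} if $\sigma(A)$ and $\sigma_\partial(A)$ are invertible at all points of $\A^*|_X\setminus0$ and $\A_\partial^*\setminus0$.

\begin{Thm}\label{par}
If $A\in\Bc_\V^{m,d}$ is $\V$-elliptic, there is $B\in\B_\V^{-m,d'}$ with
\[
R_1=1-BA\in\Rc^{\max(m,d)},\qquad R_2=1-AB\in\Rc^{d'}.
\]
If $A\in\B_\V^{m,d}$, the remainders lie in the uncompleted classes.
\end{Thm}

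\begin{proof}
By Theorem \ref{comp} we may assume $A\in\B_\V^{m,d}$. Quantize the inverse symbols to $B_0\in\B_\V^{-m,d'}$. Then $C=1-AB_0\in\B_\V^{-1,d'}$ and $C'=1-B_0A\in\B_\V^{-1,\max(m,d)}$. The operators $B_N=B_0\sum_{k<N}C^k$ satisfy $AB_N=1-C^N$ and $B_NA=1-(C')^N$. Take $B\sim\sum_kB_0C^k$ and apply Lemma \ref{short} \emph{ii)}.
\end{proof}

We turn to the behavior at infinity. Let $p_i\in X_0$ leave every compact set. By Cheeger--Gromov compactness, a subsequence of $(M_0,p_i)$ converges smoothly to a complete pointed manifold $M_\omega$, by means of embeddings $\iota_i$ of an exhaustion of $M_\omega$. The bundles converge along a further subsequence. So do the collars, which have fixed width, and we arrange that the $\iota_i$ preserve them. Thus $X_0$ converges to a manifold $X_\omega\subset M_\omega$ with possibly empty boundary. It is connected, since any two points of $X_0$ are joined within $X_0$ by a shortest path of $M_0$.

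A bounded operator $A_\omega$ between the Sobolev spaces of $X_\omega$ is a \emph{limit operator} of $A$ if $\varphi\,\iota_i^*A\iota_{i*}\varphi\to\varphi A_\omega\varphi$ in norm for all $\varphi\in C_c^\infty(X_\omega)$. We need three properties.
\begin{itemize}
\item Finitely many operators in $\Bc_\V$ have limits along a common subsequence.
\item Limits respect products, and adjoints in order and type zero.
\item For $D\in\Bc_\V^{0,0}$ we have $\|D\iota_{i*}v\|-\|D_\omega v\|\to0$, uniformly for unit vectors $v\in\Hs^0$ supported in a fixed compact set.
\end{itemize}
Operators in $\B_\V$ have finite propagation and uniformly bounded local symbols, so for them these properties follow from relative compactness and a diagonal argument. Since $\|A_\omega\|\le\|A\|$, the properties pass to norm limits.

\begin{Def}
An operator $A\in\Bc_\V^{m,d}$ is \emph{elliptic} if it is $\V$-elliptic and every limit operator $A_\omega\colon\Hs^\ell\to\Hs^{\ell-m}$ is invertible. No uniform bound on the inverses is required.
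\end{Def}

Here and below $\ell\ge\max(m,d)$ is an integer. Its choice is irrelevant, because $A_\omega^{-1}=(B+R_1B)_\omega+R_{1,\omega}A_\omega^{-1}R_{2,\omega}$.

\begin{Rem}\label{haus}
Suppose $\G$ is Hausdorff and $p_i\to x$. Trivializing the submersion $s$ near compact subsets of $\G_x$ shows that $X_\omega$ is $\G_x^+=\G_x\cap r^{-1}(X)$, and that $A_\omega$ is the operator $A_x$ induced on this fibre. In this case ellipticity is the condition of \cite{B1,B2}: the principal symbols and the indicial symbols $(A_x)_{x\in F}$ of the hyperfaces $F$ are pointwise invertible.
\end{Rem}

\begin{Def}
An open set $U\subset M$ is \emph{$(R,\varepsilon)$-good} if there are $S>0$ and probability measures $\nu_p$ on $M_0$, for $p\in U\cap M_0$, such that $\nu_p$ is supported in the $S$-ball about $p$ and $\|\nu_p-\nu_q\|\le\varepsilon$ whenever $\dist(p,q)\le R$. We say that $M_0$ has \emph{property A} if $M$ is $(R,\varepsilon)$-good for all $R,\varepsilon>0$.
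\end{Def}

For spaces of bounded geometry this is Yu's property A, see \cite{HR}.

\begin{Thm}\label{fred}
Let $A\in\Bc_\V^{m,d}$, acting from $\Hs^\ell$ to $\Hs^{\ell-m}$.

\emph{i)} If $A$ is Fredholm, then $A$ is elliptic, and there is $B'\in\Bc_\V^{-m,d'}$ such that $1-AB'$ and $1-B'A$ are residual and of finite rank. If $A$ is invertible, then $A^{-1}\in\Bc_\V^{-m,d'}$.

\emph{ii)} If $M_0$ has property A and $A$ is elliptic, then $A$ is Fredholm.
\end{Thm}

\begin{proof}
We first reduce to order and type zero. The operators $\hat A=j^{\ell-m}AL^\ell$, $E=j^\ell L^\ell$ and $E'=j^{\ell-m}L^{\ell-m}$ lie in $\Bc_\V^{0,0}$. The last two are idempotent, $\hat A=E'\hat AE$, and the jet operators identify $A$ with $\hat A\colon\im E\to\im E'$. Put
\begin{equation}\label{red}
D_1=\hat A^*\hat A+(1-E)^*(1-E),\qquad D_2=\hat A\hat A^*+(1-E')(1-E')^*.
\end{equation}
Then $D_1$ is invertible if and only if $A$ is bounded below. It is Fredholm if and only if $A$ has closed range and finite dimensional kernel. Likewise $D_2$ is invertible if and only if $A$ is onto, and Fredholm if and only if $\im A$ has finite codimension. The statements on invertibility use only $Lj=1$, so they also apply to both principal symbols and to the limit operators. It therefore suffices to compare ellipticity with the Fredholm property for self-adjoint $D\in\Bc_\V^{0,0}$.

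\emph{i)} Let $\mathfrak A$ be the norm closure of $\B_\V^{0,0}$. Applying (B5) after cutting off shows that the symbols at points of $X_0$ and $Y_0$ are bounded by the essential norm. By continuity this holds on $X$ and $Y$. So the symbols are representations of the image of $\mathfrak A$ in the Calkin algebra, and a Fredholm operator $D$ is $\V$-elliptic. Such a $D$ also satisfies $c\|u\|\le\|Du\|+\|Ku\|$ with $c>0$ and $K$ compact. Inserting the weakly null sequence $\iota_{i*}v$ gives $\|D_\omega v\|\ge c\|v\|$. As $D_\omega$ is self-adjoint, it is invertible.

If $A$ is Fredholm, $\hat A$ has closed range. Its Moore--Penrose inverse $\hat A^\dagger$ then lies in $\mathfrak A$, by functional calculus. The operator $Q=L^\ell\hat A^\dagger j^{\ell-m}$ satisfies $AQA=A$, so $1-AQ$ and $1-QA$ have finite rank. They vanish if $A$ is invertible. With the notation of Theorem \ref{par} put $B'=B+R_1B+R_1QR_2$. Then
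\[
Q-B'=B(AQ-1)+R_1(QA-1)B.
\]
It remains to see that $R_1QR_2$ is residual. We have $\Rc^0\mathfrak A\Rc^0\subset\Rc^0$ by Theorem \ref{comp} and continuity. Hence $R_1QR_2=(R_1L^\ell)\hat A^\dagger(j^{\ell-m}R_2)\in\Rc^{d'}$.

\emph{ii)} We follow the method of \cite{SW,LS}. We claim that for each $\delta>0$ there is $S(\delta)$ with this property: for every unit vector $u\in\Hs^0$ there is a unit vector $v$ with
\begin{equation}\label{loc}
\supp v\subset\supp u,\qquad\operatorname{diam}\supp v\le S(\delta),\qquad\|Dv\|\le\|Du\|+\delta.
\end{equation}
Choose $D'$ of finite propagation with $\|D-D'\|\le\delta/3$. Partition $M_0$ into the Voronoi cells $C_a$ of a maximal $1$-separated set $(q_a)$. By bounded geometry, the block matrix $(1_{C_a}D'1_{C_b})$ has at most $N_0$ non-zero entries in each row and column, and they satisfy $\dist(q_a,q_b)\le R$, for some $N_0$ and $R$. Take measures $\nu_p$ for $(R,\varepsilon)$ and put $\psi_k=\nu_{q_a}(C_k)^{1/2}$ on $C_a$. The supports of the $\psi_k$ have uniformly bounded diameter, and $\Psi u=(\psi_ku)_k$ is an isometry. Since $|\sqrt x-\sqrt y|^2\le|x-y|$, Schur's test gives
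\[
\|(D'\otimes1)\Psi-\Psi D'\|\le N_0\|D'\|\sqrt\varepsilon .
\]
For small $\varepsilon$ we get $\sum_k\|D\psi_ku\|^2\le(\|Du\|+\delta)^2\sum_k\|\psi_ku\|^2$. So some $\psi_ku$, normalized, satisfies \eqref{loc}.

Now let $D$ be $\V$-elliptic but not Fredholm. There are weakly null unit vectors $u_i$ with $Du_i\to0$. For compactly supported $\varphi$ the operator $\varphi R_1$ is compact, so $\varphi u_i=\varphi BDu_i+\varphi R_1u_i\to0$. After cutting off and passing to a subsequence, we may assume that the supports of the $u_i$ leave every compact set and that $\|Du_i\|\le2^{-i}$. Apply \eqref{loc} to $u_i$ repeatedly, with $\delta=2^{-i},2^{1-i},\dots,2^{-1}$. This gives unit vectors $u_{i,i},\dots,u_{i,1}$ with decreasing supports and
\[
\operatorname{diam}\supp u_{i,k}\le S(2^{-k}),\qquad\|Du_{i,k}\|\le2^{1-k}.
\]
Choose $p_i\in\supp u_{i,1}$ and a limit operator $D_\omega$ along a subsequence of $(p_i)$. For fixed $k$, all $u_{i,k}$ are supported within distance $S(2^{-k})$ of $p_i$. Hence $\inf_{\|v\|=1}\|D_\omega v\|\le2^{1-k}$ for every $k$, and $D$ is not elliptic.
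\end{proof}

\section{Holonomy and the Fredholm property}

\begin{Thm}\label{main}
Assume one of the following.

\emph{i)} Every orbit in $\partial M$ is locally closed and has amenable holonomy group.

\emph{ii)} $\dim X=2$.

\emph{iii)} $\G$ is Hausdorff and topologically amenable.

\noindent Then $M_0$ has property A. Consequently $A\in\Bc_\V^{m,d}$ is Fredholm if and only if it is elliptic, and in that case it has an inverse in $\Bc_\V^{-m,d'}$ modulo operators of finite rank.
\end{Thm}

For Hausdorff groupoids, locally closed orbits and amenable isotropy are known to imply measurewise amenability \cite{SiW}. Theorem \ref{solv} supplies the amenable isotropy. As $\G$ need not be Hausdorff, we then argue directly, using three lemmas. For the first compare \cite{KS}.

\begin{Lem}\label{usc}
Let $N\to W$ be a submersion with Hausdorff base, Hausdorff fibres and a smooth positive fibre density. For $f\in C_c(N)$ the function $w\mapsto\int_{N_w}|f|$ is upper semicontinuous.
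\end{Lem}

\begin{proof}
If $f\in C_c(U)$ with $U$ open and Hausdorff, the function is continuous. In general write $f=\sum f_i$ with $f_i\in C_c(U_i)$ of this kind, and fix $w$. Take a compactly supported, locally finite partition of unity $(\chi_a)$ on $N_w$, and put $I_a=\{i:\supp\chi_a\cap\supp f_i\ne\emptyset\}$. We choose it so fine that $\supp\chi_a\subset W_a=\bigcap_{i\in I_a}U_i$. For the finitely many $a$ with $I_a\neq\emptyset$, extend $\chi_a$ to $\tilde\chi_a\in C_c(W_a)$ and put $h_a=\tilde\chi_a\sum_{i\in I_a}f_i\in C_c(W_a)$. Then
\[
f-\sum_ah_a=\sum_i\Big(1-\sum_{a:\,i\in I_a}\tilde\chi_a\Big)f_i,
\]
and the $i$-th term lies in $C_c(U_i)$ and vanishes on $N_w$. Since $h_a=\chi_af$ on $N_w$, we obtain $\limsup_{w'\to w}\int_{N_{w'}}|f|\le\sum_a\int_{N_w}|h_a|=\int_{N_w}|f|$.
\end{proof}

\begin{Lem}\label{orbit}
Let $K$ be a compact subset of a locally closed orbit $O$ with amenable holonomy. For all $R,\varepsilon>0$, the set $K$ has an $(R,\varepsilon)$-good neighborhood in $M$.
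\end{Lem}

\begin{proof}
A locally closed orbit is embedded, by Baire's theorem and homogeneity. Fix $x\in O$. Choose finitely many local sections $b_i$ of $\G_x\to O$, and functions $\chi_i\ge0$ with compact support in their domains and with sum $1$ on $K$. The elements $b_i(y)^{-1}\gamma^{-1}b_k(y')$, where $y\in K\cap\supp\chi_i$, $y'\in K\cap\supp\chi_k$ and $\gamma\colon y\to y'$ has $|\gamma|\le R$, lie in a compact set $C\subset H_x$.

By Theorem \ref{solv} the group $H_x^0$ is solvable, so $H_x$ is amenable. Let $0<\eta<1$. Average the right translates of a compactly supported probability density on $\G_x$ against a Reiter function on $H_x$. This gives $0\le\xi\in C_c(\G_x)$ with $\int\xi=1$ and $\|\xi(\cdot\,h)-\xi\|_1\le\eta$ for $h\in C$. On $s^{-1}(O)$ put
\[
f(g)=\sum_i\chi_i(s(g))\,\xi\big(g\,b_i(s(g))\big).
\]
Since $s^{-1}(O)$ is locally closed and Hausdorff, a partition of unity and Tietze's theorem extend $f$ to a non-negative element of $C_c(\G)$. Put
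\[
c(y)=\int_{\G_y}f,\qquad\Theta(\gamma)=\int_{\G_{s(\gamma)}}|f(g)-f(g\gamma^{-1})|\,dg.
\]
The function $c$ is continuous and equals $1$ on $K$. By convexity, $\Theta(\gamma)\le\eta$ if $|\gamma|\le R$ and both ends of $\gamma$ lie in $K$. By Lemma \ref{usc}, applied locally in $\gamma$, the function $\Theta$ is upper semicontinuous. So the image of $\{|\gamma|\le R,\ \Theta\ge2\eta\}$ in $M\times M$ is compact and misses $K\times K$. Choose a neighborhood $U$ of $K$ such that this image misses $U\times U$ and $c>1-\eta$ on $U$. The measures $\nu_p=c(p)^{-1}f\mu$ on $\G_p=M_0$ show that $U$ is $(R,4\eta/(1-\eta))$-good.
\end{proof}

For compact $K\subset M$ and $\Lambda>0$, the set $K_\Lambda=\{r(g):s(g)\in K,\ |g|\le\Lambda\}$ is compact. For open $U$ put $U^\Lambda=M\setminus(M\setminus U)_\Lambda$. This set is open, and $K_\Lambda\subset U$ implies $K\subset U^\Lambda$.

\begin{Lem}\label{glue}
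If $U_1$ and $U_2$ are $(R,\varepsilon)$-good and $\Lambda>R$, then $U_1^\Lambda\cup U_2^\Lambda$ is $(R,\varepsilon+4R/(\Lambda-R))$-good.
\end{Lem}

\begin{proof}
The functions $h_i(p)=\min\{\Lambda,\max(0,\dist(p,M_0\setminus U_i)-R)\}$ are $1$-Lipschitz, and $h_1+h_2\ge\Lambda-R$ on the set in question. Put $\lambda_i=h_i/(h_1+h_2)$ and $\nu_p=\sum\lambda_i(p)\nu_p^i$, where $\nu^i$ belongs to $U_i$. Let $\dist(p,q)\le R$. If $\lambda_i(p)$ or $\lambda_i(q)$ is positive, both points lie in $U_i$. Hence
\[
\|\nu_p-\nu_q\|\le\varepsilon+\sum_i|\lambda_i(p)-\lambda_i(q)|\le\varepsilon+4R/(\Lambda-R).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{i)} Fix $R$ and $\varepsilon$. Call a closed invariant set \emph{bad} if it has no neighborhood which is $(R,\varepsilon')$-good for some $\varepsilon'<\varepsilon$. Suppose $M$ is bad. By compactness, the intersection of a chain of bad sets is bad. So there is a minimal bad set $Z$, and $Z\ne\emptyset$.

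An invariant compact set $K$ satisfies $K_\Lambda=K$. By Lemma \ref{glue}, therefore, $Z$ is not the union of two proper closed invariant subsets. It follows that the saturation of each non-empty relatively open subset of $Z$ is open and dense in $Z$. By Baire's theorem $Z$ contains a dense orbit $O$. Being locally closed, $O$ is open in $Z$. (The orbit $M_0$ is open and has trivial holonomy.)

By minimality, $Z\setminus O$ has an $(R,\varepsilon')$-good neighborhood $U_1$ with $0<\varepsilon'<\varepsilon$. Choose $\Lambda>R$ with $\varepsilon'+4R/(\Lambda-R)<\varepsilon$. The sets $K=Z\setminus U_1^\Lambda$ and $K_\Lambda$ are compact subsets of $O$. By Lemma \ref{orbit}, $K_\Lambda$ has an $(R,\varepsilon')$-good neighborhood $U_2$. Now $Z\subset U_1^\Lambda\cup U_2^\Lambda$, so $Z$ is not bad by Lemma \ref{glue}. This is a contradiction.

\emph{ii)} A complete Riemannian surface of finite genus has asymptotic dimension at most $2$ \cite{Bon}. For spaces of bounded geometry, finite asymptotic dimension implies property A \cite{HR}.

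\emph{iii)} Amenability provides non-negative $f\in C_c(\G)$ for which, in the notation of Lemma \ref{orbit}, $c$ is uniformly close to $1$ and $\Theta$ is uniformly small on $\{|\gamma|\le R\}$. Define $\nu_p$ as before.

The last assertion follows from Theorem \ref{fred}.
\end{proof}

\begin{Rem}
Suppose some integration has the form $F\times F\times H$ over each open face $F$, as in \cite{B2}. Its $s$-connected component is $F\times F\times H^0$ there. So the orbits are the open faces, the holonomy is trivial, and \emph{i)} applies without any Hausdorff or amenability assumption. Similarly, Theorem \ref{solv} shows that the amenability hypothesis in the Fredholm theorem for stratified submersion groupoids \cite{CNQ} is automatic on Lie manifolds when the isotropy groups are connected.
\end{Rem}

\section{Necessity of amenable holonomy}

Call $\V$ \emph{fibred} if $M$ has no corners of codimension two and, on each component of $\partial M$, the orbits are the fibres of a smooth fibration. The $b$-, cusp, scattering, zero, edge and fibred cusp structures on a manifold with smooth boundary are of this kind.

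\begin{Thm}\label{sharp}
Let $\V$ be fibred and $\G$ Hausdorff. The following are equivalent.

\emph{i)} All holonomy groups are amenable.

\emph{ii)} $M_0$ has property A.

\emph{iii)} Every elliptic operator in $\Bc_\V$, of any order and type, is Fredholm.

\emph{iv)} Every elliptic operator in $\B_\V^{0,0}$ is Fredholm.
\end{Thm}

\begin{proof}
By Theorems \ref{main} and \ref{fred} only \emph{iv)} $\Rightarrow$ \emph{i)} remains. Let $O$ be an orbit with non-amenable holonomy group $\Gamma$. By symmetry we may assume that $O$ meets $X$.

Let $y$ be a defining function of $\partial M$. Choose a positive density $\mu_b$ on $M_0$ which equals $|dy/y|\otimes\mu_\partial$ in a collar of $\partial M$, where $\mu_\partial$ is the product of a fibre density and a density on the base. Let $\mu_O$ be the fibre density on $O$. Write $\mu_b=w^2\mu$ and $\alpha=\nabla\log w$. For $V\in\Gamma(\A)$,
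\begin{equation}\label{div}
2\alpha(V)=\dv_{\mu_b}V-\dv_\mu V,\qquad(\dv_{\mu_b}V)|_O=\dv_{\mu_O}(V|_O).
\end{equation}
Both divergences are smooth on $M$: the first because $V$ is tangent to $\partial M$, the second because it equals $-\sum\langle[V,e_i],e_i\rangle$ in an orthonormal frame of $\A$. Hence $\alpha\in\Gamma(\A^*)$. Choose $\psi\in C^\infty(M)$ with zero set $O$ and consider
\[
A=\begin{pmatrix}\nabla-\alpha\\\psi\end{pmatrix}\colon H^1(X_0)\to L^2(X_0,T^*X_0\oplus\mathbb C).
\]
This is an element of $\B_\V^{1,0}$ with zero boundary bundles. Its symbol $(i\xi,0)$ is injective. Its boundary symbol $v\mapsto(i\xi'v,\partial_tv,0)$ is bounded below on $H^1(\Rr_+)$ for $\xi'\ne0$. We show that all limit operators of $A$ are bounded below, but that $A$ has a weakly null Weyl sequence. The operator $D_1\in\B_\V^{0,0}$ of \eqref{red} is then elliptic and not Fredholm.

\emph{The limit operators.} By Remark \ref{haus} these are the $A_x$. It suffices to prove $\|u\|_{L^2}\le C_x\|A_xu\|_{L^2}$ for $u\in C_c^\infty(\G_x^+)$, since $\alpha$ is bounded. If $x\notin O$, this holds because $|\psi|$ has a positive minimum on the compact orbit of $x$.

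Let $x\in O$, and let $q\colon\G_x\to\tilde O=\G_x/H_x^0$ be the quotient map. Then $\tilde O^+=q(\G_x^+)$ is a connected $\Gamma$-covering of the compact manifold $O\cap X$. Define $0\le h\in C_c^\infty(\tilde O^+)$ by $q_*(|u|^2\mu_x)=h\mu_O$, where $\mu_x$ is the volume density of $\G_x$. The right invariant lift of $V$ has divergence $(\dv_\mu V)\circ r$ and is $q$-related to the lift of $V|_O$. Lie derivatives commute with $q_*$, so \eqref{div} gives
\[
(Vh)\,\mu_O=q_*\big(2\operatorname{Re}(\bar u\,(V-\alpha(V))u)\,\mu_x\big).
\]
Letting $V$ run through a finite generating set, we find $\|\nabla h\|_{L^1}\le C\|u\|\,\|A_xu\|$.

On the other hand $\|h\|_{L^1}\le C\|\nabla h\|_{L^1}$, as in \cite{Br}. To see this, take a relatively compact connected Lipschitz domain whose $\Gamma$-translates cover $\tilde O^+$, and let $a(\gamma)$ be the mean of $h$ over its translate by $\gamma$. The finitely many $\gamma'$ that move the domain to meet itself generate $\Gamma$. For each of them the $L^1$ Poincar\'e inequality gives $\sum_\gamma|a(\gamma\gamma')-a(\gamma)|\le C\|\nabla h\|_{L^1}$. Since $\Gamma$ is not amenable, $\|h\|_{L^1}\le C\sum a(\gamma)\le C'\|\nabla h\|_{L^1}$. As $\|h\|_{L^1}=\|u\|^2$, the required bound follows.

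\emph{The Weyl sequence.} Let $\varepsilon>0$. Choose $\chi\in C^\infty(M)$ which equals $1$ on $O$, is supported in $\{|\psi|\le\varepsilon\}$, and is constant on the orbits in $\partial M$. Then $|\nabla\chi|\to0$ at $\partial M$, while $|\nabla\log y|$ is bounded. Take $0\ne\theta\in C_c^\infty(1,2)$ and put $u_N=\chi\,\theta(-N^{-1}\log y)$. We have $\sup|\nabla u_N|\to0$, $\mu_b(\supp u_N)=O(N)$ and $\int_{X_0}|u_N|^2\mu_b\ge cN$. Since $(\nabla-\alpha)(wu_N)=w\nabla u_N$,
\[
\|A(wu_N)\|^2=\int_{X_0}\big(|\nabla u_N|^2+|\psi u_N|^2\big)\mu_b\le(\varepsilon^2+o(1))\|wu_N\|_{L^2}^2.
\]
The supports leave every compact set. Letting $\varepsilon\to0$ and normalizing in $H^1$, we obtain weakly null unit vectors on which $A$ tends to zero.
\end{proof}

\begin{Exa}\label{counter}
We construct, for each $n\ge3$, a fibred structure with Hausdorff groupoid and free non-abelian holonomy. By Theorem \ref{sharp} it carries an elliptic operator in $\B_\V^{0,0}$ with no inverse modulo compact operators.

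The group of real analytic germs of diffeomorphisms of $(\Rr,0)$ contains a non-abelian free group, see \cite[Theorem A and Section 3.3]{CCGS}. The second derived subgroup of that free group is again free and non-abelian, and it consists of germs $x+O(x^3)$. Take two such germs generating a free group $\Gamma$ of rank two. Extend them to diffeomorphisms of $[0,1]$ which have the mirror image germs at $1$. This defines an action of $\Gamma$ on $[0,1]$.

Put $f(x)=\exp(-\frac1x-\frac1{1-x})$ and let $u=\int dx/f$, a diffeomorphism $(0,1)\to\Rr$. Near $0$ the function $1/\gamma(x)-1/x$ is smooth and $O(x)$, and similarly near $1$. Hence $\gamma^*du=a_\gamma\,du$, with $a_\gamma$ smooth and positive on $[0,1]$ and equal to $1$ at both ends. For $\gamma\ne1$, analyticity gives $|\gamma(x)-x|\ge cx^k$ near $0$, for some $c>0$ and $k$. Since $f$ is flat, the action in the coordinate $u$ satisfies
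\begin{equation}\label{disp}
|\gamma u-u|\to\infty\quad\text{as }u\to\pm\infty\qquad(\gamma\ne1).
\end{equation}

Let $F$ be the product of a pair of pants with the torus $\mathbb T^{n-3}$. Let $\tilde F$ be the $\Gamma$-covering given by the universal covering of the first factor, and let $\Sigma$ be the double of $\tilde F$. Put
\[
X=(\tilde F\times[0,1])/\Gamma,\qquad Y=(\partial\tilde F\times[0,1])/\Gamma,
\]
and let $\V$ be locally generated by the vector fields on $\tilde F$ and by $\partial_u=f\partial_x$. This is a Lie manifold with boundary, and both components of $\partial M$ are orbits. Consider the groupoid
\[
(M_0\times M_0)\ \sqcup\ \big((\Sigma\times\Sigma)/\Gamma\times\Rr\times\{0,1\}\big).
\]
We parametrize it locally by $(z',z,v,x)\in\Sigma\times\Sigma\times\Rr\times[0,1]$, where for $0<x<1$ this point represents $([z',u+v],[z,u])$. At the ends the changes of parameters are
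\[
(z',z,v,x)\mapsto\Big(\gamma z',\ \gamma z,\ \int_0^va_\gamma(\exp(v'f\partial_x)x)\,dv',\ \gamma x\Big).
\]
They are smooth and fix $v$ when $x\in\{0,1\}$. We thus obtain a Lie groupoid with connected $s$-fibres which integrates $\A$. If two boundary arrows cannot be separated, they have the same source and range, so they are $(z',z,v,x)$ and $(\gamma z',z,v',x)$. Then $\gamma(u_i+v_i)=u_i+v_i'$ for sequences $|u_i|\to\infty$, $v_i\to v$, $v_i'\to v'$. By \eqref{disp}, $\gamma=1$ and $v=v'$. So the groupoid is Hausdorff and equals $\G$. Its isotropy groups at infinity are $\Gamma\times\Rr$, and the holonomy is $\Gamma$.

The failure is visible for the Neumann Laplacian. Choose the metric to equal $g_F+du^2$ at both ends. Near $x=0$ we can take $w^2=af/x$, with $a$ smooth and equal to $1$ at $x=0$, and similarly near $x=1$. Since $\partial_u\log(f/x)=f'-f/x$ vanishes at $0$, we have $\alpha|_{\partial M}=0$. Both orbits at infinity have non-amenable holonomy, so the proof of Theorem \ref{sharp} applies with $\psi=0$ and $\chi=1$. Every limit space is $\tilde F\times\Rr$, and the first part of that proof shows that its Neumann Laplacian is invertible. The second part shows that $0$ lies in the essential spectrum of the Neumann Laplacian of $X_0$.
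\end{Exa}

\begin{Rem}
The same construction gives Lie structures satisfying Theorem \ref{main} \emph{i)} for which $\G$ is not Hausdorff. Take for $F$ an annulus. Let $\Gamma=\mathbb Z$ be generated by a diffeomorphism which equals $x+e^{-1/(2x)}\sin^2(1/x)$ near $0$ and the identity near $1$. The orbits at infinity are compact with cyclic holonomy. The limit space along $x=1/(\pi k)$ is $F\times\Rr$, while along $x=1/(\pi k+\pi/2)$ it is $\tilde F\times\Rr$. By Remark \ref{haus}, $\G$ is not Hausdorff.
\end{Rem}

{\small
\begin{thebibliography}{99}
\bibitem{AIN} B. Ammann, A. Ionescu, V. Nistor, \emph{Sobolev spaces on Lie manifolds and regularity for polyhedral domains}, Doc. Math. 11 (2006).
\bibitem{ALN2} B. Ammann, R. Lauter, V. Nistor, \emph{On the geometry of Riemannian manifolds with a Lie structure at infinity}, Int. J. Math. Math. Sci. (2004), 161--193.
\bibitem{ALN} B. Ammann, R. Lauter, V. Nistor, \emph{Pseudodifferential operators on manifolds with a Lie structure at infinity}, Ann. of Math. 165 (2007).
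\bibitem{AZ} K. Austin, J. Zhang, \emph{Limit operator theory for groupoids}, arXiv:1903.08442.
\bibitem{B1} K. Bohlen, \emph{Boutet de Monvel operators on singular manifolds}, arXiv:1505.07882.
\bibitem{B2} K. Bohlen, \emph{Boutet de Monvel operators on Lie manifolds with boundary}, arXiv:1507.01543.
\bibitem{BS} K. Bohlen, R. Schulz, \emph{Quantization on manifolds with an embedded submanifold}, arXiv:1710.02294.
\bibitem{Bon} M. Bonamy, N. Bousquet, L. Esperet, C. Groenland, C.-H. Liu, F. Pirot, A. Scott, \emph{Asymptotic dimension of minor-closed families and Assouad--Nagata dimension of surfaces}, arXiv:2012.02435.
\bibitem{BM} L. Boutet de Monvel, \emph{Boundary problems for pseudo-differential operators}, Acta Math. 126 (1971).
\bibitem{Br} R. Brooks, \emph{The fundamental group and the spectrum of the Laplacian}, Comment. Math. Helv. 56 (1981).
\bibitem{CCGS} S. Cantat, D. Cerveau, V. Guirardel, J. Souto, \emph{Surface groups in the group of germs of analytic diffeomorphisms in one variable}, arXiv:1909.01581.
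\bibitem{CNQ} C. Carvalho, V. Nistor, Y. Qiao, \emph{Fredholm conditions on non-compact manifolds: theory and examples}, arXiv:1703.07953.
\bibitem{Co} R. C\^ome, \emph{The Fredholm property for groupoids is a local property}, arXiv:1810.06525.
\bibitem{CF} M. Crainic, R. L. Fernandes, \emph{Stability of symplectic leaves}, Invent. Math. 180 (2010).
\bibitem{D} C. Debord, \emph{Holonomy groupoids of singular foliations}, J. Differential Geom. 58 (2001), 467--500.
\bibitem{DS} C. Debord, G. Skandalis, \emph{Blowup constructions for Lie groupoids and a Boutet de Monvel type calculus}, arXiv:1705.09588.
\bibitem{DN} C. Dru\c tu, P. Nowak, \emph{Kazhdan projections, random walks and ergodic theorems}, arXiv:1501.03473.
\bibitem{G} G. Grubb, \emph{Functional calculus of pseudodifferential boundary problems}, 2nd ed., Birkh\"auser, 1996.
\bibitem{HS} R. Hagger, C. Seifert, \emph{Limit operators techniques on general metric measure spaces of bounded geometry}, arXiv:1908.01985.
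\bibitem{HLS} N. Higson, V. Lafforgue, G. Skandalis, \emph{Counterexamples to the Baum--Connes conjecture}, Geom. Funct. Anal. 12 (2002).
\bibitem{HR} N. Higson, J. Roe, \emph{Amenable group actions and the Novikov conjecture}, J. Reine Angew. Math. 519 (2000).
\bibitem{KS} M. Khoshkam, G. Skandalis, \emph{Regular representation of groupoid $C^*$-algebras and applications to inverse semigroups}, J. Reine Angew. Math. 546 (2002).
\bibitem{LS} M. Lindner, M. Seidel, \emph{An affirmative answer to a core issue on limit operators}, J. Funct. Anal. 267 (2014).
\bibitem{NR} A. Nijenhuis, R. W. Richardson, \emph{Cohomology and deformations in graded Lie algebras}, Bull. Amer. Math. Soc. 72 (1966).
\bibitem{NWX} V. Nistor, A. Weinstein, P. Xu, \emph{Pseudodifferential operators on differential groupoids}, Pacific J. Math. 189 (1999).
\bibitem{RS} S. Rempel, B.-W. Schulze, \emph{Index theory of elliptic boundary problems}, Akademie-Verlag, 1982.
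\bibitem{S} E. Schrohe, \emph{A short introduction to Boutet de Monvel's calculus}, in: Approaches to singular analysis, Birkh\"auser, 2001.
\bibitem{SiW} A. Sims, D. P. Williams, \emph{Amenability for Fell bundles over groupoids}, Illinois J. Math. 57 (2013).
\bibitem{SW} J. \v Spakula, R. Willett, \emph{A metric approach to limit operators}, arXiv:1408.0678.
\end{thebibliography}}
\end{document}
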